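% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1100

\def\L{\text{\bf L}}
\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\def\HH{\Cal H}
\def\U{\Cal U}
\def\Hom{\operatorname{Hom}}

\topmatter
\title Aspherical homology manifolds whose fundamental groups forbid resolution\endtitle
\rightheadtext{Fundamental groups that forbid resolution}

\abstract
For every $n\geq8$ and $k\neq0$ we construct a compact aspherical ENR homology $n$-manifold with boundary, of Quinn index $1+8k$, whose fundamental group is not the fundamental group of any aspherical $n$-manifold, compact or not. Thus a group can force an aspherical homology manifold to be exotic. The corresponding question for closed homology manifolds remains open.
\endabstract
\endtopmatter

\document

Bryant, Ferry, Mio and Weinberger constructed homology manifolds with no resolution \cite{BFMW2}, using the controlled surgery sequence proved in \cite{PQR}. Already in the announcement \cite{BFMW1} they suggested looking for natural examples among aspherical spaces. An exotic aspherical example is easy to make: multiply the cone on an exotic homotopy sphere by a torus. But this space is homotopy equivalent to a manifold of the same dimension. The real question is whether a group can {\it require\/} its aspherical model to be exotic. In this paper we show that it can.

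The best known form of the question concerns closed homology manifolds. A closed example would be a high-dimensional counterexample to Wall's conjecture on Poincar\'e duality groups. Resolvability has been proved in several closed cases \cite{BLW, FLW}, and a counterexample to Wall's conjecture in dimension 4 has recently been announced \cite{O}. We do not settle the closed case: our examples have boundary, or are open. In exchange, the manifolds we exclude are subject to no condition on the boundary or at infinity.

Davis and Hillman \cite{DH, Lemma 12} found an aspherical Poincar\'e pair that is not equivalent to a manifold pair. It comes from a spherical fibration over an aspherical manifold, so the obstruction lies in the choice of boundary. Obstructions that depend only on the group have been obtained from van Kampen's embedding obstruction \cite{BKK} and from coarse Alexander duality \cite{KK, S}. As far as we know, no group was previously known to distinguish contractible manifolds from contractible homology manifolds.

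\proclaim{1. Theorem}
Let $n\geq8$ and let $k$ be a nonzero integer. There is a compact aspherical homology $n$-manifold with boundary, of index $1+8k$, whose fundamental group $\Gamma$ has the following property. No subgroup of finite index in $\Gamma$ is the fundamental group of an aspherical topological $n$-manifold, compact or not, with or without boundary.
\endproclaim

After adding an open collar we see that $\Gamma$ acts freely and properly on a contractible homology $n$-manifold without boundary. It has no proper action on a contractible $n$-manifold. A resolution is a homotopy equivalence, so {\it every\/} aspherical homology $n$-manifold whose fundamental group contains $\Gamma$ is nonresolvable. Likewise, any finitely presented $n$-dimensional Poincar\'e duality group containing $\Gamma$ would be a counterexample to Wall's conjecture.

\subhead 2. Definitions and quoted results\endsubhead
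\roster
\item A {\it homology $n$-manifold\/} is a Euclidean neighborhood retract with the local homology of $\R^n$. For homology manifolds with boundary see \cite{BLW, \S1}. The boundary is a homology manifold, and adding an open collar to it gives a homology manifold without boundary. A connected homology manifold has an {\it index\/} $I\in1+8\Z$, which is multiplicative and can be computed on any connected open subset. In dimensions at least 5 a resolution exists exactly when $I=1$ \cite{Q}.

\item $\L$ is the periodic quadratic $L$-spectrum of $\Z$, and $E_8$ is the generator of $L_0(\Z)$. We write $\sigma^*$ for symmetric signatures and $\sigma_*$ for surgery obstructions. For a degree one normal map $f\:M\to Y$, the symmetrization of $\sigma_*(f)$ is $\sigma^*(M)-\sigma^*(Y)$. The symmetric signature of an oriented manifold is the assembly of its $L$-theory fundamental class $[M]_L$, whose top-dimensional term is $[M]$. See \cite{R1, R2}.

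\item {\it Realization.} Let $f$ be a degree one normal map from a compact manifold with boundary to an oriented simple Poincar\'e pair $(X,\partial X)$ of dimension $n\geq7$. If $\sigma_*(f)$ is in the image of the assembly map
$$H_n(X,\partial X;\L)\longrightarrow L^s_n(\pi_1X,\pi_1\partial X),$$
then $(X,\partial X)$ is homotopy equivalent to a compact homology manifold with boundary. This is the form for pairs of \cite{BFMW2, Main Theorem and \S8}. (One realizes the boundary, changes it by an element of its structure group to cancel the total surgery obstruction rel boundary, and applies the theorem rel boundary.) The existence of $f$ is the hypothesis required by the erratum to \cite{BFMW2}; see also \cite{HLWW}.

\item If $f$ is a degree one normal map to a closed connected oriented homology $n$-manifold $Y$, then $\sigma_*(f)$ is the assembly of a class in $H_n(Y;\L)$ whose image in $H_n(Y;L_0(\Z))=\Z$ is $(1-I(Y))/8$ \cite{BFMW2}.

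\item Let $\pi$ be the fundamental group of a finite nonpositively curved cube complex. Then $Wh(\pi)=0$, and the $L^{-\infty}$ assembly maps for $\Z\pi$ and $\Q\pi$ are isomorphisms \cite{BL}. In particular, the symmetric signature over $\Q\pi$ of a closed oriented manifold mapping to $B\pi$ determines its class in $H_*(\pi;\Q)$, and does so additively.
\endroster

A tilde denotes the universal cover. A complex of modules is {\it perfect\/} if it is quasi-isomorphic to a finite complex of finitely generated projective modules.

\subhead 3. Outline\endsubhead

The construction is made in dimension 8 and then multiplied by a torus. We start from an aspherical 7-complex $BC$ that is a manifold except at $r$ points, where the link is $S^3\times S^3$. The links give a hyperbolic form on $(\Z C)^{2r}$. Filling them with copies of $S^3\times D^4$ gives a manifold, and corresponds to one lagrangian of this form. Moving the lagrangian by an automorphism gives a Poincar\'e complex. We want an automorphism that multiplies the symmetric signature by $1+8k$.

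The difficulty is size. The obvious representative of the required element of $L_7(\Z C)$ has rank proportional to the number of cells of $BC$, which is much more than $r$. In \S4 we show that in cyclic covers the rank can be kept bounded, while $r$ grows. In \S6 this gives an aspherical Poincar\'e cobordism with exotic ends.

This is not enough, since $C$ also has a manifold model in dimension 8. In \S8 we enlarge $C$ by reflections along a 4-dimensional complex in one end of the cobordism. The complex is large enough that the new group $\Gamma$ records the lagrangian, and small enough that the result is still realized by a homology manifold.

Finally suppose that $\Gamma$ has a manifold model. In \S11 we show that the cover with group $C$ has two ends, and that the symmetric signature of a hypersurface separating them is determined by the recorded lagrangian. It is therefore $1+8k$ times the value allowed by 2(5).

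\subhead 4. Transfer\endsubhead

In this section a form is a nonsingular $(-1)$-quadratic form on a finitely generated projective right module over a group ring $\Lambda$. The hyperbolic form on $\Lambda^c\oplus\Lambda^c$ is $H(\Lambda^c)$.

An automorphism $U$ of a form has a class $[U]\in L_7^h(\Lambda)$. To define it, embed the form as an orthogonal summand of some $H(\Lambda^c)$ and extend by the identity. The class is invariant under conjugation by isometries, and is additive under composition and orthogonal sum. It vanishes for an automorphism of $H(\Lambda^c)$ preserving the two standard lagrangians. Every element of $L^h_7(\Lambda)$ is such a class \cite{W, \S6, \S17D}. Transfer to a subgroup of finite index is given by restricting scalars and projecting the values of the form to the smaller group ring.

\proclaim{5. Lemma: bounded rank}
Let $\varphi\:G\to\Z$ be onto, let $G_d=\varphi^{-1}(d\Z)$, and let $\theta\in L_7^h(\Z G)$. There is an integer $c'$ such that, for all large $d$, the transfer of $\theta$ to $G_d$ is represented by an automorphism of $H((\Z G_d)^{c'})$.
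\endproclaim

The forms $T_j$ in the proof are those used to split the $L$-theory of Laurent extensions \cite{R3}. The idea of applying a banded automorphism one site at a time is borrowed from sequential quantum circuits \cite{C}.

\demo{Proof}
Represent $\theta$ by an automorphism $U$ of $\HH=H((\Z G)^c)$. Put $\Lambda_0=\Z[\ker\varphi]$ and choose $t\in G$ with $\varphi(t)=1$. Let $H_j\subset\HH$ consist of the vectors whose coordinates are supported in $\varphi^{-1}(j)$. Over $\Lambda_0$, the form $\HH$ is the orthogonal sum of the $H_j$. Left multiplication of the coordinates by $t^j$ identifies $H_0=H(\Lambda_0^c)$ with $H_j$.

These left multiplications preserve the standard lagrangians. Composing $U$ with one of them, we may assume that for some $w\geq1$
$$UH_j\subset H_j+\dots+H_{j+w}\qquad\text{for all }j.$$
Write $\HH_{\geq j}$ and $\HH_{<j}$ for the evident sums, and put $T_j=\HH_{\geq j}\cap U\HH_{<j}$. Since $U\HH_{\geq j}\subset\HH_{\geq j}$, we have
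$$\HH_{\geq j}=T_j\perp U\HH_{\geq j}.$$
The module $T_j$ is contained in $H_j\perp\dots\perp H_{j+w-1}$ and is an orthogonal summand of it. Also $T_jt=T_{j+1}$.

Computing the orthogonal complement of $U\HH_{\geq j+1}$ in $\HH_{\geq j}$ in two ways gives $T_j\perp UH_j=T_{j+1}\perp H_j$. So there is an isometry of external sums
$$\Phi_j\:T_j\perp H_j\to T_{j+1}\perp H_j,\qquad
(x,y)\mapsto(x',y'),\quad\text{where }x+Uy=x'+y'.$$

Fix $d\geq w$ and put $D=H_0\perp\dots\perp H_{d-1}$. Extend $\Phi_j$ by the identity on the other summands of $D$. The composite
$$\Phi=\Phi_{d-1}\cdots\Phi_0\:T_0\perp D\to T_d\perp D$$
is again given by $x+Uy=x'+y'$. Let $\tau_j$ exchange the summands $H_0$ and $H_j$ of $D$, and let $\Psi$ be the composite, in the same order, of the isometries $\tau_j\Phi_j\tau_j$. Then $\Psi$ is the sum of an isometry $T_0\perp H_0\to T_d\perp H_0$ and an identity map. The automorphism $\Psi^{-1}\Phi$ is a product of conjugates of the $\tau_j$, so its class is zero.

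Now induce from $\Lambda_0$ to $\Lambda=\Z G_d$. The form $D$ induces $\HH$, regarded as a form over $\Lambda$. Both $T_0$ and $T_d$ induce its orthogonal summand $T=\sum_mT_{md}$. So $\Phi$ and $\Psi$ become automorphisms of the external sum $T\perp\HH$, and $[\Phi]=[\Psi]$.

Let $\tau$ exchange the two copies of $T$ in $T\perp\HH=T\perp T\perp T^\perp$. We claim that $\Phi=\tau\circ(1\perp U)$. Take $x\in T_0$ and $y\in D$, and write $Uy=x'+(y'-x)$. The vector $y'-x$ lies in $D$, so over $\Lambda_0$ it is orthogonal to $T_{md}$ for $m\neq0$. It is also orthogonal to $T_0$, because $Uy$ and $x'$ are. Hence it lies in $T^\perp$, and $\tau(x,Uy)=(x',y')$. This proves the claim.

The transfer of $\theta$ is therefore $[\Psi]-[\tau]$. The first term is represented on $T\perp H(\Lambda^c)$ and the second on $T\perp T$. Both forms embed in $H(\Lambda^{2wc})$. The difference is represented by a composite of two automorphisms of that form, so we can take $c'=2wc$. \qed
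\enddemo

\subhead 6. Regluing\endsubhead

Take a flag PL triangulation of $S^3\times S^3$, with $v$ vertices. Let $P\subset[-1,1]^v$ be the union of the faces whose free coordinates span a simplex. All $2^v$ vertices of $P$ have the given triangulation as link. So $P$ is nonpositively curved, and away from its vertices it is a connected orientable PL 7-manifold \cite{D2, Chapter 1}. Put $G=\pi_1P$. Projection to two nonadjacent coordinates maps $P$ to the boundary of a square and has a section. This gives an epimorphism $\varphi\:G\to\Z$.

Replace a conical neighborhood of each vertex by $S^3\times D^4$. The result is a closed oriented PL manifold $M_1$ with group $G$. Apply Lemma 5 to $kE_8\otimes\sigma^*(M_1)$, and choose a large $d$ with $r=2^vd\geq c'$. Put $C=G_d$, and let $M$ and $BC$ be the corresponding covers of $M_1$ and $P$.

The class $[M]$ generates $H_7(C;\Z)=\Z$. The manifold $M$ contains $r$ disjoint copies of $S^3\times D^4$, and attaching 4-cells along their cores gives $BC$ up to homotopy. The transferred element is
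$$\theta=kE_8\otimes\sigma^*(M)\in L_7(\Z C).$$
It is represented by an automorphism of $H((\Z C)^r)$, and so is $-\theta$. Decorations can be ignored here because $Wh(C)=0$.

The next construction is a variant of the first stage of \cite{BFMW2}. There a manifold is cut and reglued after inserting new handles. We use the handles already present at the singular points.

\proclaim{7. Lemma: an aspherical cobordism}
There is an oriented simple Poincar\'e cobordism $(X;Y,Y_-)$ of dimension $8$, with all three fundamental groups equal to $C$, such that:
\roster
\item $X$ is aspherical, and is obtained up to homotopy from either end by attaching $4$-cells;
\item $Y_-$ contains a compact PL $7$-manifold $W_-$ with $4$-connected inclusion, and near the interior of $W_-$ the space $X$ is a PL manifold with boundary;
\item there is a degree one normal map onto $(X;Y,Y_-)$ that is a PL homeomorphism over a neighborhood of the interior of $W_-$;
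\item its restriction $f\:M'\to Y$ has $\sigma_*(f)=-\theta$, and $M'$ is bordant to $M$ over $BC$.
\endroster
Consequently $\sigma^*(Y_-)=\sigma^*(Y)=(1+8k)\,\sigma^*(M)$.
\endproclaim

\demo{Proof}
Let $Q\subset M$ be a regular neighborhood of a 2-skeleton. By general position we may assume it misses the copies of $S^3\times D^4$. The pair $(Q,\partial Q)$ is 4-connected. Join $Q$ to each copy by a thickened arc and call the union $N$. Let $M_0$ be the closure of $M-N$. The spaces $Q$, $\partial Q$, $N$, $\partial N$ and $M_0$ all have group $C$.

The manifold $N$ is $Q$ with $r$ trivial 3-handles attached, so $\partial N=\partial Q\,\#\,r(S^3\times S^3)$. Identify the form carried by the new summands with $H((\Z C)^r)$. Its basis consists of parallels $a_j$ of the cores and belt spheres $b_j$.

Let $U$ be an automorphism of this form representing $\pm\theta$. We carry out Wall's realization \cite{W, Theorem 6.5}. The classes $Ub_j$ are represented by disjoint framed embedded spheres. Let $A$ be the trace of the surgeries on them, with ends $\partial N$ and $\partial_+A$. The union of $A$ and the closure of $N-Q$ is a normal cobordism from the identity of $\partial Q$ to a simple homotopy equivalence $h\:\partial_+A\to\partial Q$. Its obstruction is $\pm[U]$. Put
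$$W=M_0\cup_{\partial N}(-A),\qquad Y=W\cup_hQ,\qquad
M'=W\cup_{\partial_+A}A\cup_{\partial N}N,$$
using a mapping cylinder for the gluing along $h$.

The normal cobordism, together with the identity maps of $W$ and $Q$, gives a degree one normal map $f\:M'\to Y$. Replacing $U$ by its inverse if necessary, we have $\sigma_*(f)=-\theta$. The manifold $M'$ is $M$ with the double of $A$ inserted along $\partial N$, so it is bordant to $M$ over $BC$.

Push the classes $Ua_j$ into the interior of $M_0$, and represent them by disjoint framed embedded 3-spheres. Attach 4-handles to $Y\times I$ along these spheres. Call the result $X$ and its other end $Y_-$. Then $Y_-=W_-\cup_hQ$, where $W_-$ is the result of the surgeries on $W$. This gives (2). Attaching the same handles to $M'\times I$ gives (3) and (4). The handles and their duals all have index 4.

It remains to see that $X$ is aspherical. Up to homotopy $X=M_0\cup_{\partial N}N'$, where $N'$ is $A\cup_hQ$ with 4-cells attached along the $Ua_j$. Seen from $\partial_+A$, the cobordism $A$ consists of 3-handles with belt spheres $Ub_j$. The intersection matrix of the $Ua_i$ with the $Ub_j$ is the identity, so the 4-cells cancel these handles over $\Z C$. Hence $Q\to N'$ is a homotopy equivalence and $\partial N\to N'$ is 3-connected.

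Thus $H_2(\partial\widetilde N)\to H_2(\widetilde N')$ is an isomorphism, and $H_j(\widetilde N')=0$ for $j\geq3$. By the Mayer--Vietoris sequence, $\widetilde X$ is contractible if and only if
$$H_2(\widetilde M_0)=0\quad\text{and}\quad
H_j(\partial\widetilde N)\to H_j(\widetilde M_0)\text{ is an isomorphism for }j\geq3.$$
This condition does not involve $U$. The same reasoning applies with $N'$ replaced by the union of $N$ and 4-cells attached along the $a_j$. In that case the total space is $BC$, so the condition holds.

The last assertion follows from 2(2), since the symmetrization of $E_8$ is $8\in L^0(\Z)$. \qed
\enddemo

By (1), the reduced homology of $\widetilde Y$ and of $\widetilde Y_-$ is concentrated in degree 3. Duality in $X$ gives $H^j(C;\Z C)=\widetilde H_{7-j}(\widetilde Y\sqcup\widetilde Y_-)$. Therefore
$$H^7(C;\Z C)=\Z\ \text{ with trivial action},\qquad
H^j(C;\Z C)=0\ \text{ for }j\neq4,7.\tag{$*$}$$
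In particular $\widetilde X$ has one end.

\subhead 8. Reflection\endsubhead

Let $W_0$ be $W_-$ with an open collar removed. Triangulate $W_-$ so that $W_0$ is a subcomplex $K$. Take the mesh so small that the simplices of $K$ meeting any given simplex lie in the relative interior of a PL ball or half-ball of $W_0$. Let $J$ be the barycentric subdivision of the 4-skeleton of $K$, and let $S$ be its vertex set. Then $J$ is a flag complex, it is full in the barycentric subdivision of $W_-$, and $J\to Y_-$ is 4-connected.

For $s\in S$ let the {\it mirror\/} $X_s\subset Y_-$ be the cell dual to $s$ in that barycentric subdivision. A set of mirrors has nonempty intersection exactly when it corresponds to a simplex $\sigma$ of $J$. The intersection is then the dual cell of $\sigma$, which has dimension $7-\dim\sigma\geq3$.

We apply Davis's reflection construction \cite{D2, \S11.1} to these mirrors only. Put
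$$\widehat X=\bigl(X\times(\Z/2)^S\bigr)/\sim\,,\qquad (x,g)\sim(x,gs)\ \text{ for }x\in X_s,$$
and let $\Gamma_0=\pi_1\widehat X$. The space $\widehat X$ retracts to $X$, so $C\subset\Gamma_0$.

Let $\Omega$ be the right-angled Coxeter group of $\widetilde J$, with length function $\ell$. The universal cover $\U$ of $\widehat X$ is a union of {\it chambers\/} $w\widetilde X$, $w\in\Omega$, glued along the lifted mirrors. The group $C$ preserves the base chamber, and permutes the others through its action on $\Omega$ by length-preserving automorphisms.

The generators $s$ with $\ell(ws)<\ell(w)$ span a simplex $\sigma(w)$ of $\widetilde J$, which is empty if $w=1$. The element $w$ is the unique longest element of the finite coset $w\Omega_{\sigma(w)}$. For $w\neq1$ the chamber $w\widetilde X$ meets the other chambers of no greater length in the union of the mirrors indexed by $\sigma(w)$. This union is contractible. So $\U$ is contractible and $\widehat X$ is aspherical.

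\proclaim{9. Lemma: realizing the reflected space}
$\widehat X$ is homotopy equivalent to a compact homology $8$-manifold with boundary, of index $1+8k$.
\endproclaim

\demo{Proof}
The gluing takes place in the manifold part of $X$. So $\widehat X$, with its boundary, is an oriented simple Poincar\'e pair. The boundary consists of $2^{|S|}$ copies of $Y$ and a space $Y'$ assembled from the parts of $Y_-$ outside the mirrors.

We can build $\widehat X$ from $Y'$ up to homotopy as follows. First attach the copies of the dual cells of the simplices of $J$, in order of increasing dimension. Then attach the 4-cells of each copy of $(X,Y_-)$. All these cells have dimension at least 3. So $Y'$ is connected and $\pi_1Y'=\Gamma_0$. It follows that the boundary map
$$L_8^s(\pi_1\widehat X,\pi_1\partial\widehat X)\longrightarrow\bigoplus L_7(\Z C),$$
with one summand for each copy of $Y$, is an isomorphism.

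Reflecting the normal map of Lemma 7 gives a degree one normal map of pairs $F\:\widehat M\to\widehat X$. Consider the class
$$-kE_8\otimes F_*[\widehat M,\partial\widehat M]_L\in H_8(\widehat X,\partial\widehat X;\L).$$
Its assembly and $\sigma_*(F)$ have the same image in each summand. This image is $-kE_8\otimes\sigma^*(M')=-\theta$, multiplied by the orientation sign of that copy of $Y$. So the two elements agree, and 2(3) applies.

One boundary component of the resulting homology manifold is homotopy equivalent to $Y$. Apply 2(4) to $f$ and push the class forward to $H_7(BC;\L)$. Assembly is injective there, so we obtain $-kE_8\otimes[M]_L$. The map $Y\to BC$ has degree one, and comparing top terms shows that this component has index $1+8k$. The index of the whole space can be computed in a collar of this component. \qed
\enddemo

Part (1) of the next lemma is the sense in which $\Gamma_0$ records the lagrangian. Its proof follows Davis's computation of cohomology with compact supports \cite{D1}.

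\proclaim{10. Lemma: what the group records}
\roster
\item Every class in the image of $H^4_c(\U;\Q)\to H_c^4(\widetilde X;\Q)$ restricts to zero in $H^4_c(\widetilde Y_-;\Q)$.
\item If $C'$ has finite index in $C$, then $\U/C'$ has one end.
\endroster
\endproclaim

\demo{Proof}
For a simplex $\sigma$ of $\widetilde J$, possibly empty, let $\widetilde J_\sigma$ be the full subcomplex on the vertices not in $\sigma$. We begin with two facts about it.

(a) {\it $\widetilde J_\sigma$ is connected.} The simplex $\sigma$ is a chain of simplices of $\widetilde K$, so it includes at most one vertex and one edge of $\widetilde K$. Every simplex outside the chain has a vertex outside the chain. The 1-skeleton of a connected 7-manifold stays connected when a vertex and an edge are deleted. This proves (a).

(b) {\it A class in $H^4_c(\widetilde X;\Q)$ that vanishes on $\widetilde J_\sigma$ vanishes on $\widetilde Y_-$.} Choose a simplex $\rho$ of $\widetilde K$ containing $\sigma$. Choose a ball or half-ball whose relative interior contains all simplices meeting $\rho$. Its frontier is a 6-sphere or a 6-disc. So the 4-dimensional part of $\widetilde J$ inside it can be mapped to the frontier, keeping fixed the points already there.

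The resulting map of $\widetilde J$ has image in the subcomplex of simplices of $\widetilde K$ disjoint from $\rho$. Cellular approximation in that subcomplex gives a map $\widetilde J\to\widetilde J_\sigma$ that is the identity outside a compact set. Since $\widetilde X$ is contractible, this map is properly homotopic in $\widetilde X$ to the inclusion. So the class vanishes in $H^4_c(\widetilde J;\Q)=H^4(J;\Q C)$. Finally $H^4(Y_-;\Q C)\to H^4(J;\Q C)$ is injective, because $J\to Y_-$ is 4-connected. This proves (b).

To prove (1), triangulate $X$ so that the mirrors are subcomplexes, and let $\alpha$ be a finitely supported cocycle on $\U$. Among the finitely many chambers on which $\alpha$ is nonzero, choose $w\widetilde X$ with $\ell(w)$ maximal. Regard the restriction of $\alpha$ to this chamber as a cocycle $\beta$ on $\widetilde X$. It vanishes on every mirror not indexed by $\sigma(w)$, since such a mirror also belongs to a longer chamber. In particular it vanishes on $\widetilde J_{\sigma(w)}$.

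So there is a finitely supported cocycle $\hat\beta$ on $\U$ that equals $\beta$ on each chamber of $w\Omega_{\sigma(w)}$ and zero on all other chambers. The difference $\alpha-\hat\beta$ vanishes on $w\widetilde X$, and it agrees with $\alpha$ on all other chambers of length at least $\ell(w)$. By induction $\alpha$ is a finite sum of cocycles of the form $\hat\beta$. Each of them restricts to $\beta$ or to zero on the base chamber. Now (b) gives (1).

To prove (2), let $\Delta\subset\U$ be the preimage of a compact subset of $\U/C'$. Let $\chi$ be a locally constant $C'$-invariant function on $\U-\Delta$. We must show that $\chi$ is constant outside a larger set of the same kind.

The set $\Delta$ meets only finitely many orbits of chambers. The group $C'$ is torsion-free and acts freely on the vertices of $\widetilde J$, so it acts freely on $\Omega-\{1\}$. Hence $\Delta\cap w\widetilde X$ is compact for $w\neq1$. Let $e(w)$ be the value of $\chi$ at the unique end of $w\widetilde X$. It is enough to show that $e$ is constant.

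Call $s$ an {\it ascent\/} of $w$ if $\ell(ws)>\ell(w)$. We show by descending induction on $\ell(w)\geq1$ that $e(ws)=e(w)$ for every ascent. This holds for large lengths, where the chambers miss $\Delta$. If $s$ and $s'$ are adjacent ascents of $w$, the inductive hypothesis gives
$$e(ws)=e(wss')=e(ws').$$
By (a), $e(ws)$ is then independent of the ascent $s$.

Now take $s$ far from the generators occurring in $w$. The mirror between $w\widetilde X$ and $ws\widetilde X$ lies in the unbounded component of $w\widetilde X-\Delta$. Also $ws\widetilde X$ misses $\Delta$, because for the chambers that meet $\Delta$ the set of generators involved has bounded diameter in $\widetilde J$. So $e(ws)=e(w)$, and the induction is complete. The displayed equation applies also to $w=1$, and shows that $e(s)$ is independent of $s$. Hence $e$ is constant. \qed
\enddemo

\subhead 11. Ends\endsubhead

Write $n=8+m$. The example for Theorem 1 is the product of the homology manifold of Lemma 9 with the torus $T^m$. Its group is $\Gamma=\Gamma_0\times\Z^m$.

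Suppose that a subgroup $\Gamma'$ of finite index is the fundamental group of an aspherical $n$-manifold. Passing to the interior and to a double cover, we may assume that the manifold is orientable and has no boundary. Choose a subgroup
$$\pi=C'\times(q\Z)^m\subset\Gamma'$$
of finite index in $C\times\Z^m$, and let $V$ be the cover of the manifold with group $\pi$.

From now on $X$, $Y_-$ and $M$ denote the covers with group $\pi$ of their products with $T^m$, and $\U$ denotes $\U\times\R^m$. The class $[M]$ generates $H_{n-1}(\pi;\Z)$. By transfer and the product formula we still have
$$\sigma^*(Y_-)=(1+8k)\,\sigma^*(M).\tag{$**$}$$
By the K\"unneth formula, Lemma 10(1) holds with degree 4 replaced by $n-4$. Also $\U/\pi$ has one end.

We work in the derived category of $R=\Q\pi$. Chains and cochains have coefficients in $R$ unless others are shown. For a perfect complex $Z$ write $Z^\vee=Z^{n-1-*}$. Since $\frac12\in R$, a symmetric structure on $Z$ is determined by the homotopy class of its self-dual map $\phi_Z\:Z^\vee\to Z$.

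Let $B=C_*(X)$, and let $\phi\:B^\vee\to B$ be cap product with $[M]$. By $(*)$, the homology of $B^\vee$ is $\Q$ in degree 0 and
$$E=H^{n-4}(\pi;R)$$
in degree 3, and is zero otherwise.

A {\it model\/} is an $(n-1)$-dimensional perfect symmetric Poincar\'e complex $Z$ with a map $z\:Z\to B$ satisfying two conditions. First, $z\phi_Zz^\vee=\phi$. Second, $z^\vee\:B^\vee\to Z^\vee$ is onto on homology and is an isomorphism on $H_0$. We write $\kappa(Z)\subset E$ for the kernel of $z^\vee$ on $H_3$.

For example, $C_*(Y_-)$ is a model. Indeed, $H^j(X)\to H^j(\partial X)$ is an isomorphism for $j\leq n-2$, by duality and the contractibility of $\widetilde X$. In degree $n-1$ we use that $Y_-\to X$ has degree one.

\proclaim{12. Lemma: uniqueness of models}
If $Z_1$ and $Z_2$ are models and $\kappa(Z_1)\subset\kappa(Z_2)$, then they are equivalent as symmetric Poincar\'e complexes.
\endproclaim

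\demo{Proof}
Put $p_i=\phi_{Z_i}z_i^\vee\:B^\vee\to Z_i$. The fiber of $p_i$ is the module $\kappa(Z_i)$, placed in degree 3. Suppose $A$ is a complex with no homology above degree 3. There is no nonzero map to $A$ from a module placed in degree 4, and a map from a module placed in degree 3 is determined by its effect on homology. Therefore
$$p_i^*\:\Hom(Z_i,A)\to\Hom(B^\vee,A)$$
is injective, and its image consists of the maps that vanish on $\kappa(Z_i)\subset H_3(B^\vee)$. This applies to $A=Z_2$, $B$ and $Z_1^\vee$.

In particular there is $g\:Z_1\to Z_2$ with $gp_1=p_2$. Put
$$\delta=g^\vee\phi_{Z_2}^{-1}g-\phi_{Z_1}^{-1}\:Z_1\to Z_1^\vee.$$
We have $p_i^\vee\phi_{Z_i}^{-1}p_i=\phi$ for both values of $i$, so $p_1^\vee\delta p_1=0$. Injectivity of $p_1^*$ gives $p_1^\vee\delta=0$. Dualizing gives $\delta^\vee p_1=0$, and a second use of injectivity gives $\delta=0$. So $g$ is a split monomorphism preserving the forms. It is onto on homology because $p_2$ is. \qed
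\enddemo

The first assertion of the next lemma is a form of the separation theorem of Kapovich and Kleiner \cite{KK}. We make no assumption about the fundamental groups of the ends.

\proclaim{13. Lemma: the model of an end}
The manifold $V$ has two ends. For either end there are a model $Z$ and a closed oriented $(n-1)$-manifold $F\subset V$ such that:
\roster
\item $\kappa(Z)$ consists of the classes in $E=H^{n-4}(V)$ that vanish on a neighborhood of that end;
\item $[F]=[M]$ in $H_{n-1}(\pi;\Z)$;
\item $\sigma^*(F)=[Z]$ in the projective group $L^{n-1}_p(R)$.
\endroster
\endproclaim

\demo{Proof}
Exhaust $V$ by compact sets $K_i$, with preimages $\widetilde K_i$ in $\widetilde V$. Duality gives
$$\widetilde H_0(\widetilde V-\widetilde K_i;\Q)=H_1(V,V-K_i)=\check H^{n-1}(K_i).$$
Since $V$ has finite homotopy type, it deforms into a compact subset. So this inverse system is pro-isomorphic to $H^{n-1}(V)=\Q$, with trivial action. For large $i$, therefore, exactly two components of $\widetilde V-\widetilde K_i$ meet $\widetilde V-\widetilde K_j$ when $j$ is much larger than $i$. Their difference is invariant, so each is preserved by $\pi$. Thus $V$ has two ends.

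Choose a proper map $V\to\R$ sending the given end to $-\infty$ and the other to $+\infty$. Make it transverse to the integers \cite{KS, Essay III}. Let $F_i$ be the preimage of $-i$, and $V_i$ the preimage of $(-\infty,-i]$. A line joining the two ends has intersection number $\pm1$ with $F_i$. So $[F_i]$ generates $H_{n-1}(V;\Z)$, and we orient $V$ so that $[F_i]=[M]$.

Let $H^*_-$ and $H^*_+$ be the direct limits of the cohomology of neighborhoods of the two ends. There is an exact sequence
$$H^j_c(V)\to H^j(V)\to H^j_-\oplus H^j_+\to H_c^{j+1}(V).$$
Here $H^j_c(V)=H_{n-j}(\widetilde V;\Q)$ is $\Q$ for $j=n$ and zero otherwise. Hence $H^j(V)=H^j_-\oplus H^j_+$ for $j\neq n-1$, while $H^{n-1}_-\oplus H^{n-1}_+$ has dimension 2 over $\Q$.

The generator of $H^{n-1}(V)$ restricts nontrivially to every $F_i$, since it maps to a generator of $H^{n-1}(\pi;\Q)$. So it restricts nontrivially to both ends. We conclude that $H^*(V)\to H^*_-$ is onto, and is an isomorphism in degree $n-1$.

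Next we represent the end by a perfect complex. The complexes $C_*(F_i)$ and $C_*(V)$ are perfect, so $C_*(V_i)$ is perfect by the Mayer--Vietoris triangle. Let $D$ be the homotopy colimit of the cochain complexes $C^*(V_i)$. It is a summand of the cone of $C_c^*(V)\to C^*(V)$, so it is perfect too.

Maps out of a perfect complex commute with homotopy colimits of sequences. So the identity of $D$ factors through some $C^*(V_i)$. The composite $C^*(V_i)\to D\to C^*(V_i)$ agrees with the identity after mapping to $D$, and hence after restriction to $V_j$ for some $j>i$.

Let $Z$ be the dual of $D$. Dualizing gives chain maps
$$u\:C_*(V_j)\to Z,\qquad s\:Z\to C_*(V_i)$$
such that $su$ is homotopic to the inclusion and $u$ induces an isomorphism $H^*(Z)\to H^*_-$. Extend the homotopy over $C_*(V_i)$, taking it to be zero on $C_*(F_i)$. We obtain a map of triads
$$\bigl(C_*(V_i);C_*(F_i),C_*(V_j)\bigr)\longrightarrow
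\bigl(C_*(V_i);C_*(F_i),Z\bigr).$$

The compact cobordism between $F_i$ and $F_j$ gives an $n$-dimensional symmetric structure on the first triad. Push it forward to the second. The resulting cap product is the composite
$$H^{n-*}(V_i,Z)\to H^{n-*}(V_i,V_j)\to H_c^{n-*}(V_i)\to H_*(V_i,F_i).$$
The composite of the first two maps is an isomorphism by the five lemma. The third map is Poincar\'e duality for $V_i$. Since $F_i$ also satisfies duality, the second triad is a Poincar\'e cobordism. In particular $Z$ is a Poincar\'e complex, and $[Z]=\sigma^*(F_i)$.

Let $z$ be the composite of $s$ with $C_*(V_i)\to C_*(V)\simeq B$. The structure on $Z$ is the image of that on $C_*(F_j)$, so $z\phi_Zz^\vee$ is cap product with $[F_j]=[M]$. On cohomology $z$ induces the restriction $H^*(V)\to H^*_-$. So $Z$ is a model with the stated kernel, and we take $F=F_i$. \qed
\enddemo

We can now finish the proof. The group $\Gamma'$ acts freely and cocompactly on $\U$, and freely and properly on the contractible manifold $\widetilde V$. An equivariant map $\U\to\widetilde V$ therefore induces a proper map $\U/\pi\to V$. Its restriction to the base chamber is the homotopy equivalence $X\to V$ used above. By Lemma 10(2), $\U/\pi$ has one end, and this goes to one of the ends of $V$. Apply Lemma 13 to that end.

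A class in $\kappa(Z)$ comes from the cohomology of $V$ relative to a neighborhood of that end. The preimage of the neighborhood contains the complement of a compact subset of $\U/\pi$. So the class is the restriction to $X$ of an element of
$$H_c^{n-4}(\U/\pi;R)=H_c^{n-4}(\U;\Q).$$
By Lemma 10(1) it vanishes on $Y_-$. Thus $\kappa(Z)\subset\kappa(C_*(Y_-))$.

Lemmas 12 and 13, together with $(**)$, now give
$$\sigma^*(F)=[Z]=\sigma^*(Y_-)=(1+8k)\,\sigma^*(M)\quad\text{in }L_p^{n-1}(\Q\pi).$$
Both $F$ and $M$ are closed manifolds, and 2(5) applies to $\pi$. So $[F]=(1+8k)[M]$ in $H_{n-1}(\pi;\Q)$. But $[F]=[M]\neq0$ and $k\neq0$. This contradiction proves Theorem 1. \qed

\Refs
\widestnumber\key{BFMW2}

\ref\key BL\by A. Bartels and W. L\"uck\paper The Borel conjecture for hyperbolic and CAT(0)-groups\jour Ann. of Math.\vol175\yr2012\pages631--689\endref

\ref\key BLW\by A. Bartels, W. L\"uck and S. Weinberger\paper On hyperbolic groups with spheres as boundary\jour J. Differential Geom.\vol86\yr2010\pages1--16\endref

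\ref\key BKK\by M. Bestvina, M. Kapovich and B. Kleiner\paper Van Kampen's embedding obstruction for discrete groups\jour Invent. Math.\vol150\yr2002\pages219--235\endref

\ref\key BFMW1\by J. Bryant, S. Ferry, W. Mio and S. Weinberger\paper Topology of homology manifolds\jour Bull. Amer. Math. Soc.\vol28\yr1993\pages324--328\endref

\ref\key BFMW2\bysame\paper Topology of homology manifolds\jour Ann. of Math.\vol143\yr1996\pages435--467\moreref\paper Erratum\jour Ann. of Math.\vol200\yr2024\endref

\ref\key C\by X. Chen et al.\paper Sequential quantum circuits as maps between gapped phases\jour Phys. Rev. B\vol109\yr2024\endref

\ref\key DH\by J. F. Davis and J. A. Hillman\paper Aspherical manifolds with boundary\paperinfo arXiv:2501.12509\endref

\ref\key D1\by M. W. Davis\paper The cohomology of a Coxeter group with group ring coefficients\jour Duke Math. J.\vol91\yr1998\pages297--314\endref

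\ref\key D2\bysame\book The geometry and topology of Coxeter groups\publ Princeton Univ. Press\yr2008\endref

\ref\key FLW\by S. Ferry, W. L\"uck and S. Weinberger\paper On the stable Cannon Conjecture\jour J. Topol.\vol12\yr2019\pages799--832\endref

\ref\key HLWW\by F. Hebestreit, M. Land, M. Weiss and C. Winges\paper Homology manifolds and euclidean bundles\paperinfo arXiv:2406.14677\endref

\ref\key KK\by M. Kapovich and B. Kleiner\paper Coarse Alexander duality and duality groups\jour J. Differential Geom.\vol69\yr2005\pages279--352\endref

\ref\key KS\by R. Kirby and L. Siebenmann\book Foundational essays on topological manifolds, smoothings, and triangulations\publ Princeton Univ. Press\yr1977\endref

\ref\key O\by OpenAI\paper A PD4 group without an aspherical manifold model\paperinfo preprint, 2026, github.com/openai/math\endref

\ref\key PQR\by E. K. Pedersen, F. Quinn and A. Ranicki\paper Controlled surgery with trivial local fundamental groups\inbook High-dimensional manifold topology\publ World Scientific\yr2003\endref

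\ref\key Q\by F. Quinn\paper An obstruction to the resolution of homology manifolds\jour Michigan Math. J.\vol34\yr1987\pages285--291\endref

\ref\key R1\by A. Ranicki\paper The algebraic theory of surgery I, II\jour Proc. London Math. Soc.\vol40\yr1980\pages87--283\endref

\ref\key R2\bysame\book Algebraic $L$-theory and topological manifolds\publ Cambridge Univ. Press\yr1992\endref

\ref\key R3\bysame\paper Algebraic $L$-theory III. Twisted Laurent extensions\inbook Lecture Notes in Math. 343\publ Springer\yr1973\pages412--463\endref

\ref\key S\by K. Schreve\paper Properly discontinuous actions versus uniform embeddings\paperinfo arXiv:1903.03648\endref

\ref\key W\by C. T. C. Wall\book Surgery on compact manifolds\bookinfo second edition\publ Amer. Math. Soc.\yr1999\endref

\endRefs
\enddocument
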